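\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\begin{titlepage}
\begin{center}
\vskip 1.5cm
{\Large \bf Stationary Vacua of De Sitter Space\\[4pt] in General Quantum Field Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
\baselineskip=16pt
\noindent
Parikh and Samantray proposed that de Sitter space has a family of rotating vacua in addition to its static vacuum. We study ground states and thermal states of an arbitrary Killing vector in $d\geq 3$ dimensions, in any local quantum field theory, free or interacting, that has an invariant vacuum with the Gibbons--Hawking property. We prove that wherever the Killing vector fails to be future-directed and timelike, such a state is disjoint, in arbitrarily small regions, from every state in the vacuum Hilbert space. Nothing is assumed about the short-distance form of the state. It follows that, on a globally hyperbolic region, only the static Hamiltonian on its static patch can have a regular vacuum. The theorem is sharp: the Dirac field has exactly one vacuum for each set of angular velocities, and it is regular precisely inside the ergosurface. The free scalar field has no rotating vacuum at all.
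\end{abstract}
\end{titlepage}

\section{Introduction}

A vacuum is a state from which no energy can be removed. On a spacetime with many isometries, each Killing vector supplies its own notion of energy, and so each might have its own vacuum. Invariance under the flow is too weak a requirement to single these states out, since the Bunch--Davies state of de Sitter space is invariant under all the flows at once. By a {\em stationary vacuum} we will mean a ground state, that is, an invariant state whose excitations all have non-negative Killing energy.

Which Killing vectors have one? It helps to look first at a free field in Minkowski space. With respect to $\pa_T+v\,\pa_X$, a quantum of energy $E$ and momentum $p$ has Killing energy $E-vp$. For $|v|<1$ this is positive and nothing new happens. For $|v|>1$ some modes have negative energy. Bosons can occupy these modes without limit, while fermions fill them once and form a new Dirac sea. The same contrast appears in a rigidly rotating frame \cite{LetawPfautsch,Iyer,AmbrusWinstanley}. Since the filled modes extend to infinite momentum, one suspects that the new sea differs from the old one at arbitrarily short distances. All of this reasoning depends on modes, however, and says nothing about a strongly coupled theory.

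For de Sitter space, Parikh and Samantray \cite{PS}, following their work with Verlinde on anti-de Sitter space \cite{PSErik}, listed the candidate Hamiltonians by conjugacy class. They found the static Hamiltonian and its sums with commuting rotations, and they associated to the latter a family of $\beta$-vacua with an ergoregion. Their evidence was that certain scalar modes change the sign of their frequency under rotation. The states themselves were not constructed.

Several general results restrict thermal states for flows that become spacelike. Kay and Wald \cite{KayWald} excluded sufficiently regular Gaussian thermal states of the Klein--Gordon field. Trebels \cite{Trebels} treated general theories, with the state taken to be the Minkowski vacuum. Morinelli and Neeb \cite{MorinelliNeeb} showed, under a regularity condition, that a modular group contained in a unitary representation of the full symmetry group is generated by an Euler element, which for de Sitter space means a pure boost. The closest results to ours are those of Pinamonti, Sanders and Verch \cite{PSV} and of Sorce \cite{Sorce}. The former exclude thermal states whose two-point function has a wavefront set containing prescribed null covectors, as it does when the state has a free scaling limit. The latter excludes ``weakly analytic'' states. These two theorems apply to more general spacetimes than ours, but each assumes something about the singularities of field correlators in the state under study. A general density matrix need not even have finite field correlators.

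Our aim is to settle the question in de Sitter space with no such hypothesis, at zero as well as positive temperature. We call ground states and thermal states collectively {\em equilibrium states}. We say that a state is {\em regular} at a point if, near that point, it is given by a density matrix in the Hilbert space of the de Sitter-invariant vacuum. We say that it is {\em singular} in a region if no nonzero part of it is so given. Precise definitions, and the four standard conditions we impose on the theory, are in Section 3. Let $\xi\neq0$ be a Killing vector and let $R$ be a nonempty open region invariant under its flow. We prove the following.

\begin{quote}
{\bf I.} {\em An equilibrium state for $\xi$ on $R$ is singular in every open subset of $R$ that contains a point where $\xi$ is not future-directed timelike.}

{\bf II.} {\em If $R$ is globally hyperbolic and carries an equilibrium state that is regular at every point, then $R$ is a static patch and $\xi$ is a positive multiple of its static Killing vector.}

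{\bf III.} {\em On the static patch, a free scalar field has no rotating equilibrium state, regular or not. A free Dirac field has exactly one equilibrium state for each temperature and each set of angular velocities. That state is regular precisely where $\xi$ is timelike. Dirac vacua with different angular velocities are unitarily inequivalent.}
\end{quote}

Result I is the main theorem. Result III shows that the region it excludes cannot be enlarged, and it corrects the conclusion of \cite{PS} for scalars. We do not claim that every interacting theory has a static vacuum; that is a dynamical question.

The strategy is as follows. A nonsingular equilibrium state limits the Killing energy that a small apparatus can extract. This limit is inherited by the invariant vacuum, where it can be Lorentz transformed. If $\xi$ points outside the future light cone, the transformed limits bound every generator from both sides, and this forces local observables to nearly commute. We work throughout on the hyperboloid
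\be
X\cdot X=-(X^0)^2+(X^1)^2+\dots+(X^d)^2=1\;,\qquad d\geq3\;.
\ee
We write $G$ for $SO_0(1,d)$ or its double cover, and $\fg$ for the space of Killing vectors.

\section{Conjugacy Classes and Invariant Regions}

The conjugacy classes of $\fg$ are well known \cite{PS,MarsPeon}, and the part we need can be recovered quickly. A Killing vector has the form $\xi(X)=MX$, with $M$ antisymmetric for the Minkowski product. Its flow acts on the closed ball of future causal rays and so has a fixed point. Thus $M\ell=\kappa\ell$ for some causal $\ell\neq0$ and real $\kappa$.

If $\kappa=0$, then $\xi(X)\cdot\ell=-X\cdot M\ell=0$, and $\xi$ is nowhere timelike. It is not null everywhere either, since the range of $M$ would then be a null line, whereas a nonzero antisymmetric matrix has rank at least two. By analyticity, $\xi$ is spacelike on a dense set.

If $\kappa\neq0$, then $-\kappa$ is also an eigenvalue. The two eigenvectors are null and span a Lorentzian plane, and on its Euclidean complement $M$ is a sum of commuting rotations. After conjugation and a positive rescaling,
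\be
\xi=K+\sum_{i=1}^{\lfloor (d-1)/2\rfloor}\beta_iJ_i\;,\qquad K=X^1\pa_0+X^0\pa_1\;, \label{lox}
\ee
where $J_i$ rotates the $(X^{2i},X^{2i+1})$ plane. Here $K$ is the static Killing vector of the patch $W_0=\{X^1>|X^0|\}$. For any other static patch $W=gW_0$ we write $K_W=g_*K$.

Let $\cT_\xi$, the {\em core} of $\xi$, be the set where $\xi$ is future-directed timelike. Put $r^2=\sum_{a\geq2}(X^a)^2$ and $r_i^2=(X^{2i})^2+(X^{2i+1})^2$. For (\ref{lox}),
\be
\xi\cdot\xi=r^2+\sum_i\beta_i^2r_i^2-1\;,\qquad
\cT_\xi=W_0\cap\Big\{r^2+\sum_i\beta_i^2r_i^2<1\Big\}\;. \label{core}
\ee
The core fills $W_0$ only if $\beta=0$. At a point where $\xi\cdot\xi=0$, we can make $\xi$ spacelike by scaling up $X^2,\dots,X^d$ slightly and increasing $|X^0|$ to compensate. So, for every $\xi\neq0$, {\em an open set not contained in the core contains a point where $\xi$ lies outside the closed future cone.}

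One might try to avoid the ergoregion by choosing a smaller region than the static patch. This cannot be done: {\em an invariant open set $R$ that meets the core, and is globally hyperbolic as a spacetime in its own right, contains $W_0$.}

To prove this, let $\gamma\subset R$ be an orbit in the core and let $y\in W_0$. The patch is conformal to the product of the static time axis with hyperbolic space, and $\gamma$ stays at fixed $r<1$. For large $t$ there is therefore a causal curve $c_1$ in $W_0$ from $\gamma(-t)$ to $\gamma(t)$ passing through $y$. Let $c_0$ be the segment of $\gamma$ with the same endpoints. Both curves lie in the planar patch $X^0+X^1>0$, which is conformal to a half of Minkowski space. There they are graphs of $1$-Lipschitz functions of conformal time, so the convex combinations $c_s=(1-s)c_0+sc_1$ are also causal. The set of $s\in[0,1]$ with $c_s\subset R$ is open and contains $0$. It is closed as well, because all such curves lie in the causal diamond of $R$ between the two endpoints, which is compact. Hence $c_1\subset R$ and $y\in R$.

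\section{Regular and Singular Vacua}

We now need a definition of equilibrium that makes no reference to modes. Let $\alpha_t$ be the action of a Killing flow on observables, and let $\omega$ be an invariant state with continuous correlation functions. Then
\be
\omega\big(A^*\alpha_t(A)\big)=\int e^{itE}\,d\mu_A(E)\;,
\ee
where the positive measure $\mu_A$ is the distribution of the energy supplied by $A$. The state is a ground state ($T=0$) if every $\mu_A$ vanishes on $E<0$. It is thermal at $T>0$ if it obeys the KMS condition
\be
d\mu_A(-E)=e^{-E/T}\,d\mu_{A^*}(E)\;. \label{KMS}
\ee
In both cases, for bounded $A$ and $N>0$,
\be
\mu_A\big((-\infty,-N]\big)\leq e^{-N/T}\,\|A\|^2\;, \label{tail}
\ee
with the right side read as zero when $T=0$.

We require the theory to meet four conditions:
\begin{enumerate}
\item
Each nonempty open set $O$ has a noncommutative von Neumann algebra $\cA(O)$ of observables on a Hilbert space $\cH$. The algebras increase with $O$, and $\cA(O)$ is generated by the algebras of open sets with compact closure in $O$.
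\item
Observables in spacelike separated regions commute.
\item
There is a strongly continuous unitary representation $U$ of $G$ with $U(g)\cA(O)U(g)^{-1}=\cA(gO)$.
\item
There is a $G$-invariant unit vector $\Omega$, unique up to phase. For every static patch $W$, no nonzero element of $\cA(W)$ annihilates $\Omega$, and the state $\omega_0=\langle\Omega,\,\cdot\;\Omega\rangle$ is thermal on $\cA(W)$ at $T=1/2\pi$ with respect to $K_W$.
\end{enumerate}

This is essentially the framework of Borchers and Buchholz \cite{BB}; see also \cite{BEM}. Noncommutativity says that the theory is quantum mechanical. The last condition is the Gibbons--Hawking effect \cite{GH}, together with a consequence of the Reeh--Schlieder theorem of \cite{BB}. No field equation, Lagrangian or ultraviolet fixed point is assumed.

We write $U(e^{t\zeta})=e^{itH_\zeta}$ for $\zeta\in\fg$, and $\cA(O)_1$ for the operators in $\cA(O)$ of norm at most one. We will use the Howe--Moore theorem \cite{HoweMoore}: in a unitary representation of $G$ with no invariant vector, all matrix elements tend to zero as $g$ leaves every compact set. In particular,
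\be
e^{itH_{K_W}}\to|\Omega\rangle\langle\Omega|\quad\text{weakly as }t\to\infty\;. \label{mixing}
\ee

A candidate vacuum for $\xi$ need not be a vector in $\cH$, so we describe it by its expectation values. Set $\alpha_t(A)=e^{itH_\xi}Ae^{-itH_\xi}$. Choose weakly dense unital $C^*$-subalgebras $\cB(O)\subset\cA(O)$ that increase with $O$, satisfy $\alpha_t\cB(O)=\cB(e^{t\xi}O)$, and consist of operators for which $\alpha_t(A)$ is norm continuous in $t$. Smearing observables along the flow always produces such a family, and our results hold for every choice. An equilibrium state on $R$ is a ground or thermal state $\omega$ on $\cB(R)$.

The state $\omega$ is {\em regular at $x$} if it agrees, on $\cB(O)$ for some neighborhood $O$ of $x$, with $\omega_\rho={\rm Tr}(\rho\,\cdot)$ for some density matrix $\rho$ on $\cH$. It is {\em singular in $O$} if there are no $\rho$ and $C<\infty$ with
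\be
\omega_\rho(B)\leq C\,\omega(B)\quad\text{for all positive }B\in\cB(O)\;. \label{dom}
\ee
This has a direct operational meaning. Let $z$ be the central projection in $\cB(O)^{**}$ that supports the representation on $\cH$. A singular state has $\omega(z)=0$, since otherwise $\omega(z\,\cdot)/\omega(z)$ would satisfy (\ref{dom}). Approximating $z$ by Kaplansky's density theorem, we find for each $\rho$ and $\epsilon>0$ an observable $0\leq B\leq1$ in $\cB(O)$ with $\omega(B)<\epsilon$ and $\omega_\rho(B)>1-\epsilon$. A single measurement in $O$ tells the two states apart as reliably as we like.

\subsection{Small Regions}

We start with two consequences of conditions 1--4. The first is that all density matrices look alike near a point:
\be
\sup_{A\in\cA(O)_1}|\omega_\rho(A)-\omega_0(A)|\to0\quad\text{as $O$ shrinks to $x$}\;. \label{alike}
\ee
In Minkowski space this goes back to Wightman and Roberts \cite{Wightman,Roberts}.

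Let $\cA_x=\bigcap_{O\ni x}\cA(O)$. This algebra commutes with $U(g)\cA_xU(g)^{-1}$ whenever $gx$ is spacelike to $x$. Letting $g\to1$ shows that it is abelian. Choose a patch $W$ with $x$ on its bifurcation surface. Letting $g\to1$ with $gx\in W$ shows that $\cA_x\subset\cA(W)$. The flow of $K_W$ fixes $x$, and hence preserves $\cA_x$. For self-adjoint $A\in\cA_x$, commutativity then makes the vacuum measure $\mu_A$ of this flow even in $E$, and (\ref{KMS}) forces it to be concentrated at $E=0$. By (\ref{mixing}), $A\Omega$ is a multiple of $\Omega$, so $A$ is a multiple of the identity by condition 4. Now if (\ref{alike}) failed, there would be operators in the unit balls of shrinking regions on which $|\omega_\rho-\omega_0|$ stays bounded below. A weak limit point would be an element of $\cA_x$ on which the two states differ, which is impossible.

The second consequence is that quantum effects do not fade in small regions: {\em for every nonempty open $O$ there are $A,B\in\cA(O)_1$ with}
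\be
\|[A,B]\,\Omega\|\geq1/\sqrt2\;. \label{big}
\ee

We may assume that $O$ lies in a patch $W$. We first show, by an analyticity argument of the kind used in \cite{Borchers,BB}, that $\cA(O)$ has no abelian direct summand. Suppose $z$ is a central projection with $z\cA(O)$ abelian. Take a nonzero commutator $D$ of observables from an open set with compact closure in $O$. Small translates of $D$ are still commutators in $\cA(O)$, so $z$ annihilates them, and
\be
z\,e^{itH_{K_W}}D^*D\,\Omega=0
\ee
for small $t$. By (\ref{KMS}), $D^*D\Omega$ is in the domain of $e^{-\pi H_{K_W}}$. The left side is therefore the boundary value of a function analytic in $0<{\rm Im}\,t<\pi$, and it vanishes for all $t$. Then (\ref{mixing}) gives $\|D\Omega\|^2z\Omega=0$, and condition 4 gives $z=0$.

By Zorn's lemma, choose a maximal pair $p_1,p_2$ of orthogonal, equivalent projections in $\cA(O)$. Every nonabelian von Neumann algebra contains a nonzero pair of this kind, so $p_3=1-p_1-p_2$ is an abelian projection. The central support of $p_1$ is $1$, since its complement lies under $p_3$ and would give an abelian summand. An abelian projection is equivalent to a subprojection of any projection of central support $1$ \cite[\S6.4]{KR}, so $p_3$ is equivalent to some $p_4\leq p_1$. We thus have partial isometries with $[V_1^*,V_1]=p_1-p_2$ and $[V_2^*,V_2]=p_3-p_4$, and
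\be
\|[V_1^*,V_1]\Omega\|^2+\|[V_2^*,V_2]\Omega\|^2=\omega_0(p_1+p_2+p_3+p_4)\geq1\;.
\ee
This proves (\ref{big}).

\subsection{Stable Generators}

Write $P(H\leq-N)$ for a spectral projection. We call $\zeta\in\fg$ {\em stable at $x$} if for every $\eta>0$ there are a neighborhood $O$ of $x$ and a number $N$ such that
\be
\|P(H_\zeta\leq-N)\,A\Omega\|\leq\eta\quad\text{for all }A\in\cA(O)_1\;. \label{stable}
\ee
In words, no operation near $x$ has an appreciable amplitude to extract a large amount of $\zeta$-energy from $\Omega$. By (\ref{tail}), $K_W$ is stable at every point of $W$. Stability at $x$ is preserved by positive rescaling. Because $\Omega$ is invariant, it is also preserved by $\zeta\mapsto g_*\zeta$ for any $g$ that fixes $x$.

The link with our problem is this: {\em if an equilibrium state for $\xi$ is not singular in $O'$, then $\xi$ is stable at every $x\in O'$.} The idea is to express the extraction of energy as the expectation value of a bounded local observable, which can then be compared between states.

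Assume (\ref{dom}) in $O'$ and fix $\eta>0$. By (\ref{alike}) there is a neighborhood $O''\subset O'$ of $x$ such that $|\omega_\rho-\omega_0|\leq\eta$ on $\cA(O'')_1$. Choose a neighborhood $O$ of $x$ and $\tau>0$ with $e^{t\xi}O\subset O''$ for $|t|\leq\tau$. Let $\chi$ be real, smooth and supported in $(-\tau,\tau)$, with $\int\chi^2=1$. With the unitary Fourier transform, put
\be
\delta(N)=\int_{|k|\geq N}|\hat\chi(k)|^2dk\;, \label{delta}
\ee
which tends to zero at large $N$. For $A\in\cB(O)$ with $\|A\|\leq1$, and $L>2N$, define
\be
\hat A(k)=\frac1{\sqrt{2\pi}}\int\chi(t)e^{-ikt}\alpha_t(A)\,dt\;,\qquad
Q=\int_{-L}^{-2N}\hat A(k)^*\hat A(k)\,dk\;.
\ee
The integrals converge in norm, so $Q\in\cB(O'')$. Plancherel's theorem, applied to $\chi(t)\alpha_t(A)$ acting on any vector, gives $0\leq Q\leq1$. In any invariant state the expectation value of $Q$ is
\be
\int d\mu_A(E)\int_{-L}^{-2N}|\hat\chi(k-E)|^2dk\;. \label{Qexp}
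\ee
For $\omega$, we split the $E$ integral at $-N$ and use (\ref{tail}) to get $\omega(Q)\leq e^{-N/T}+\delta(N)$. For $\omega_0$, the measure $\mu_A$ is the spectral measure of $H_\xi$ in $A\Omega$. We keep only $E\leq-3N$ in (\ref{Qexp}) and let $L\to\infty$. The inequality $\omega_0(Q)\leq\eta+C\omega(Q)$ then yields
\be
\big(1-\delta(N)\big)\,\|P(H_\xi\leq-3N)A\Omega\|^2\leq\eta+C\big(e^{-N/T}+\delta(N)\big)\;.
\ee
By Kaplansky's theorem this extends to all of $\cA(O)_1$. For large $N$ the squared norm is at most $2\eta$, uniformly in $A$, so $\xi$ is stable at $x$.

From here on $\omega$ plays no role, and we can use the full symmetry of $\Omega$.

\subsection{The Ergoregion}

We now prove Result I. Suppose that an equilibrium state is not singular in an open set that is not contained in the core. By Sections 2 and 3.2, there is a point $x$ at which $\xi$ is stable and $\xi(x)$ lies outside the closed future cone. We derive a contradiction in three steps.

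\medskip
\noindent{\em Step 1. There are Killing vectors $\zeta_1,\dots,\zeta_n$, stable at $x$, which span $\fg$ and satisfy}
\be
\zeta_1+\dots+\zeta_n=0\;. \label{sumzero}
\ee

Consider the convex cone generated by the $K_W$ with $x\in W$ and the $g_*\xi$ with $gx=x$. Each of these generators is stable at $x$. It is enough to show that the cone is all of $\fg$. For then we can write each element of a basis, and its negative, as a positive combination of generators, and add up all the terms.

If the cone is not all of $\fg$, some linear functional $\lambda\neq0$ is non-negative on it. Write $(a\wedge b)(X)=a\,(b\cdot X)-b\,(a\cdot X)$. Let $e$ be a future unit timelike vector tangent at $x$, and let $a$ be any tangent vector orthogonal to $e$. Then $b=x+a$ is spacelike and orthogonal to $e$, and $e\wedge b=|b|K_W$ for the patch $W=\{b\cdot X>|b|\,|e\cdot X|\}$. This patch contains $x$, so
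\be
\lambda(e\wedge x)+\lambda(e\wedge a)\geq0\;.
\ee
As $a$ has arbitrary size and sign, $\lambda(e\wedge a)=0$ and $\lambda(e\wedge x)\geq0$. The $e\wedge a$ span the Killing vectors that vanish at $x$, and $(e\wedge x)(x)=e$. Hence $\lambda(\zeta)=-p\cdot\zeta(x)$ for a nonzero future causal vector $p$ at $x$. Now $\lambda(g_*\xi)\geq0$ says that every Lorentz transform of $p$ has non-positive product with $\xi(x)$. For $d\geq3$, positive multiples of these transforms approach every future null vector. So $\xi(x)$ lies in the closed future cone, contrary to our assumption.

\medskip
\noindent{\em Step 2. There is a neighborhood $O$ of $x$ such that, for all $g$ near the identity,}
\be
\|(U(g)-1)A\Omega\|\leq1/5\quad\text{for all }A\in\cA(O)_1\;. \label{equi}
\ee

If the generators $H_j=H_{\zeta_j}$ commuted, this would be immediate, since quantities that are bounded below and sum to zero are also bounded above. To deal with noncommutativity we give each generator its own time variable. Define
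\be
\Phi(t)=e^{t_1\zeta_1}\cdots e^{t_n\zeta_n}\;,\qquad u(t)=U(\Phi(t))A\Omega\;,\qquad t\in\mathbb R^n\;.
\ee
The differential of $\Phi$ at $0$ is onto, and by (\ref{sumzero}) its kernel contains $(1,\dots,1)$. Near $0$ there is therefore a smooth vector field
\be
Z=\sum_j\big(1+b_j(t)\big)\pa_j\;,\qquad b_j(0)=0\;,
\ee
along which $\Phi$ is constant. The continuous function $u$ satisfies $Zu=0$ there as a distribution.

Fix $\eta>0$, and choose $O_1$ and $N$ so that (\ref{stable}) holds in $O_1$ for all the $\zeta_j$. Then choose a neighborhood $O\subset O_1$ of $x$ and $\tau>0$ so small that, on the cube $|t_j|\leq\tau$, all $|b_j|\leq\eta$ and every product $e^{t_{j+1}\zeta_{j+1}}\cdots e^{t_n\zeta_n}$ maps $O$ into $O_1$. Take $\chi$ and $\delta$ as in (\ref{delta}) for this $\tau$. For $A\in\cA(O)_1$ put
\be
w(t)=\Xi(t)\,u(t)\;,\qquad\Xi(t)=\chi(t_1)\cdots\chi(t_n)\;.
\ee
Norms of functions will be taken in $L^2(\mathbb R^n;\cH)$, so $\|w\|\leq1$. All the constants below are independent of $A$.

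With the other variables held fixed in the cube, $u$ is a fixed unitary acting on $e^{it_jH_j}A'\Omega$, where $A'\in\cA(O_1)_1$ is a translate of $A$. The Fourier transform of $\chi(t_j)e^{it_jH_j}A'\Omega$ is $\hat\chi(k_j-H_j)A'\Omega$. Splitting the spectrum of $H_j$ at $-N$, and using Plancherel's theorem in the other variables, we get
\be
\int_{k_j\leq-N'}\|\hat w(k)\|^2d^nk\leq\eta^2+\delta(N'-N)\leq4\eta^2 \label{neg}
\ee
for a sufficiently large $N'>0$.

Next, $Zu=0$ implies
\be
\sum_j\pa_jw=f-\sum_j\pa_j(b_jw)\;,\qquad f=\Big(Z\Xi+\Xi\sum_j\pa_jb_j\Big)u\;, \label{transport}
\ee
where $\|f\|\leq C'$ for some constant $C'$, and $\|b_jw\|\leq\eta$. Write $|k|=\sum_j|k_j|$. For $\Lambda\geq4nN'$, let $\Gamma$ be the set where $|k|\geq\Lambda$ and all $k_j>-N'$. On $\Gamma$ we have $\sum_jk_j\geq|k|-2nN'\geq|k|/2$. We may therefore Fourier transform (\ref{transport}) and divide by $\sum_jk_j$, which gives
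\be
\Big(\int_\Gamma\|\hat w(k)\|^2d^nk\Big)^{1/2}\leq\frac{2C'}\Lambda+2n\eta\;. \label{pos}
\ee
Choose $\Lambda$ so that also $2C'/\Lambda\leq\eta$. By (\ref{neg}) and (\ref{pos}), the part of $\hat w$ with $|k|\geq\Lambda$ has norm at most $5n\eta$. Denoting a shift $t_n\to t_n+s$ by a subscript $s$, we conclude that
\be
\|w_s-w\|\leq|s|\Lambda+10n\eta\;.
\ee
On the other hand,
\be
w_s-w=\Xi\;U(\Phi)\,(e^{isH_n}-1)A\Omega+(\Xi_s-\Xi)\,u_s\;.
\ee
The first term has norm exactly $\|(e^{isH_n}-1)A\Omega\|$, and the second has norm at most $|s|\,\|\pa_n\Xi\|$. Hence, for small $s$ and all $A\in\cA(O)_1$,
\be
\|(e^{isH_n}-1)A\Omega\|\leq11n\eta\;.
\ee

The order of the $\zeta_j$ was arbitrary, so after shrinking $O$ the same bound holds for every $H_j$. Each $g$ near the identity equals $\Phi(t)$ for some small $t$, and the triangle inequality gives $\|(U(g)-1)A\Omega\|\leq11n^2\eta$. Since $n$ was fixed before $\eta$, we may take $11n^2\eta\leq1/5$.

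\medskip
\noindent{\em Step 3. The bound (\ref{equi}) contradicts (\ref{big}).}

Pick $g$ satisfying (\ref{equi}) with $gx$ spacelike to $x$, and then a neighborhood $O_0\subset O$ of $x$ that is spacelike to $gO_0$. Let $A,B\in\cA(O_0)_1$, and write $A_g=U(g)AU(g)^{-1}$. Since $A_g$ commutes with $B$,
\be
[B,A]\Omega=B(A-A_g)\Omega+A_g(B-B_g)\Omega+\big((AB)_g-AB\big)\Omega\;.
\ee
Each term has norm at most $1/5$. So $\|[A,B]\Omega\|\leq3/5<1/\sqrt2$ for all such $A$ and $B$, which contradicts (\ref{big}). This completes the proof of Result I.

\medskip
Result II follows at once. If an equilibrium state is regular throughout $R$, then $R\subset\cT_\xi$ by Result I. The core is then nonempty, so we may take $\xi$ in the form (\ref{lox}). If $R$ is globally hyperbolic, Section 2 gives
\be
W_0\subset R\subset\cT_\xi\subset W_0\;.
\ee
Thus $R=W_0$, and $\beta=0$ by (\ref{core}).

\subsection{Scalar Fields}

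Result I leaves room for singular rotating vacua, and whether they exist depends on the theory. Take first a real Klein--Gordon field on $W_0$, with any real $m^2$ (including the curvature coupling), and let $\xi$ be given by (\ref{lox}) with $\beta\neq0$. The obstruction here is the familiar negativity of the classical energy \cite{KayWald}. We give a version that covers $T=0$ and non-Gaussian states.

Let $(\psi,\pi)$ be real, smooth, compactly supported Cauchy data on a static slice, and let $A=\int(\psi\,\hat\pi-\pi\,\hat\phi)$ be the corresponding smeared field. In an equilibrium state of the field algebra,
\be
c(t)\equiv-i\,\omega\big([A,\alpha_t(A)]\big)=2\int_{E>0}\sin(tE)\,\big(1-e^{-E/T}\big)\,d\mu_A(E)\;.
\ee
Integrating from $0$ to $t$ replaces the sine by $(1-\cos tE)/E\geq0$. The commutator is a c-number, smooth in $t$, with $c(0)=0$, so it follows that $c'(0)\geq0$. The canonical commutation relations give $c'(0)=2\mathcal E$, where
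\be
\mathcal E=\int\Big[\tfrac12\sqrt{1-r^2}\,\big(\pi^2+|\nabla\psi|^2+m^2\psi^2\big)+\pi\,Y\!\cdot\!\nabla\psi\Big]\;,\qquad Y=\sum_i\beta_iJ_i\;,
\ee
is the classical Killing energy of the data.

Now choose a point of the slice with $|Y|>\sqrt{1-r^2}$, and a function $S$ with $\nabla S=Y/|Y|$ at that point. Let $\psi=a\cos qS$ and $\pi=qa\sin qS$, where $a$ is a bump function around the point. For large $q$,
\be
\mathcal E=q^2\int a^2\sin^2(qS)\Big[\tfrac12\sqrt{1-r^2}\,\big(1+|\nabla S|^2\big)-Y\!\cdot\!\nabla S\Big]+O(q)\;.
\ee
The bracket is negative if the support of $a$ is small, so $\mathcal E<0$ for large $q$. Hence there is no equilibrium state at any $T\geq0$.

This is compatible with the observation in \cite{PS} that rotation reverses the frequency of some modes. Those modes keep their positive Klein--Gordon norm. As Letaw and Pfautsch stressed \cite{LetawPfautsch}, it is the norm that decides which coefficients are annihilation operators, so the reversal does not define a Bogolubov transformation of a boson.

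\subsection{Dirac Fields}

For a Dirac field of any real mass all modes have positive norm, and the reversal can be carried out, as in flat space \cite{Iyer,AmbrusWinstanley,PSV}. Let $\cV$ be the Hilbert space of solutions with square-integrable data on a global slice. A test spinor $F$ generates a solution $[F]\in\cV$, and those supported in $W_0$ generate a closed subspace $\cV(W_0)$. The field obeys
\be
\{\Psi(f),\Psi^*(f')\}=\langle f,f'\rangle\;,\qquad\alpha_t\Psi^*(f)=\Psi^*(e^{ith_\beta}f)\;,
\ee
where $h_\beta$ generates the flow of (\ref{lox}) on $\cV$. A rotation by $2\pi$ acts as $-1$, so $\cV$ has no $G$-invariant vector. By the Howe--Moore theorem, $e^{ith_\beta}\to0$ weakly. In particular, $h_\beta$ has no kernel.

We take $\Omega$ to be the Euclidean vacuum, the standard invariant Fock state that is thermal in each static patch \cite{CandelasRaine,GH}. The $\cB(O)$ are the $C^*$-algebras generated by even polynomials in the field, and their weak closures satisfy conditions 1--4. Uniqueness of $\Omega$ follows from the decay of the one-particle matrix elements.

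On the field algebra of $W_0$, consider the Gaussian state $\omega_{\beta,T}$ whose nonzero two-point functions are
\be
\omega_{\beta,T}\big(\Psi(f)\Psi^*(f')\big)=\langle f,\nu_+(h_\beta)f'\rangle\;,\quad
\omega_{\beta,T}\big(\Psi^*(f')\Psi(f)\big)=\langle f,\nu_-(h_\beta)f'\rangle\;, \label{fermi}
\ee
where $\nu_\pm(E)=(1+e^{\mp E/T})^{-1}$, or $\Theta(\pm E)$ at $T=0$. For $T>0$ this is the unique KMS state, as it is for any one-particle Hamiltonian \cite[\S5.2.4]{BR}. A ground state must be annihilated by $\Psi^*(f)$ for $f$ of negative frequency, and by $\Psi(f)$ for $f$ of positive frequency. Since $h_\beta$ has no kernel, this singles out the Fock state $\omega_{\beta,0}$, whose excitations do have positive energy. So there is exactly one equilibrium state for each $\beta$ and $T$. In particular, $\omega_0$ restricts to $\omega_{0,1/2\pi}$.

By Result I, $\omega_{\beta,T}$ is not regular at any point outside the core. We now show that it is regular at every point inside, by applying locally the method of \cite{SV,SVW}. Consider the $\cV$-valued distributions $v_\pm(F)=\nu_\pm(h_\beta)^{1/2}[F]$. Use corotating coordinates $(t,y)$, in which $\xi=\pa_t$ and the slices are the static ones, together with a spin frame invariant under the flow. For a test spinor $F=\chi(t)\,s(y)\,e^{-i(k_0t+\vec k\cdot y)}$ we have
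\be
v_\pm(F)=\hat\chi(k_0-h_\beta)\,\nu_\pm(h_\beta)^{1/2}f_{\vec k}\;,
\ee
where the Cauchy data $f_{\vec k}$ have norm independent of $\vec k$. This decreases faster than any power as $k_0\to\mp\infty$. The wavefront set of $v_\pm$ therefore lies in $\pm k(\xi)\geq0$, and the Dirac equation confines it to null covectors. In the core, $\xi$ and $K$ are both future-directed timelike. There the wavefront set lies in the half $\mathcal N_\pm$ of the null cone on which $\pm k(K)>0$. The same holds for the distributions $v^0_\pm$ of the Euclidean vacuum.

Because $\nu_++\nu_-=1$, the difference of the two-point functions can be written in two ways:
\begin{align}
\Delta(F,F')&=\langle v_+(F),v_+(F')\rangle-\langle v^0_+(F),v^0_+(F')\rangle\nonumber\\
&=\langle v^0_-(F),v^0_-(F')\rangle-\langle v_-(F),v_-(F')\rangle\;.
\end{align}
Let $F$ and $F'$ be plane waves localized in the core, with covectors $k$ and $k'$. By the Cauchy--Schwarz inequality, the first line decreases rapidly in the direction $(k,k')$ unless both covectors lie in $\mathcal N_+\cup\{0\}$. The second does so unless both lie in $\mathcal N_-\cup\{0\}$. No nonzero direction satisfies both, so $\Delta$ has a smooth kernel on $\cT_\xi\times\cT_\xi$.

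Given a point of the core, take a ball around it in a static slice, with closure in the core. On Cauchy data supported in the ball, the covariance operators (\ref{fermi}) of the two states differ by an operator whose kernel is smooth on a neighborhood of the closed ball. Such an operator is of trace class. Powers and St{\o}rmer \cite{PowersStormer} showed that two gauge-invariant Gaussian states with covariances $C_1$ and $C_2$ are quasi-equivalent if and only if $C_1^{1/2}-C_2^{1/2}$ and $(1-C_1)^{1/2}-(1-C_2)^{1/2}$ are Hilbert--Schmidt. They also showed that both squared Hilbert--Schmidt norms are at most ${\rm Tr}\,|C_1-C_2|$. Hence $\omega_{\beta,T}$ is given by a density matrix on $\cH$ in the domain of dependence of the ball, and it is regular at the given point.

It remains to compare the vacua with each other. Suppose $\omega_{\beta,0}=\omega_{\beta',0}$. The commuting operators $h_\beta$ and $h_{\beta'}$ then have the same positive spectral subspace in $\cV(W_0)$, and so does their average. The vacuum with angular velocities $(\beta+\beta')/2$ is thus the same state. A state determines its set of regular points, so the three cores coincide. By (\ref{core}),
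\be
\beta_i^2=\beta_i'^{\,2}=\tfrac14(\beta_i+\beta_i')^2\;,
\ee
and hence $\beta=\beta'$.

Finally, suppose only that $\omega_{\beta',0}$ is represented by a vector in the Fock space of $\omega_{\beta,0}$. Both states are invariant under the static flow, so by irreducibility this vector is an eigenvector of the static evolution. Because $e^{ith_0}\to0$ weakly, the only such eigenvector is the Fock vacuum. The two states then coincide, and again $\beta=\beta'$. The rotating Dirac vacua are therefore mutually unitarily inequivalent, which completes the proof of Result III.

\end{document}
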